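\documentclass[onecolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{Sharp error law for Green's functions at zero frequency via the Lanczos algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursion method estimates a Green's function by keeping $N$ exact Lanczos coefficients $b_n$ and stitching a solvable sequence onto them. Pinna, Lunt and von Keyserlingk argued that, in the presence of hydrodynamic tails, the error in the diffusion constant $D$ decays as $1/\mathrm{poly}(\log N)$. Their argument assumes that the method converges, and it uses a conjectured link between the smoothness of the Green's function and even/odd staggering of the $b_n$. We determine the error rigorously, including its constant. To leading order, stitching at level $N$ returns the Green--Kubo integral of the autocorrelation function $C(t)$ cut off at the time $\tau_N=\sum_{n\le N}1/b_n$. We give a necessary and sufficient condition on the $b_n$ for this law to hold; otherwise we need only $D>0$ and a local condition on the spectral function at the origin. A tail $C(t)\sim At^{-1-\beta}$ then gives the error $(A/\beta)\tau_N^{-\beta}$, and it forces staggered terms which, if monotone, are asymptotic to $(-1)^nC(\tau_n)/2D$. We also prove the conjectured differentiability criterion, correcting its endpoints, and we show that the earlier convergence assumption holds for correlators with an integrable envelope but is false in general. Lastly, for exponentially decaying spectral functions, we show that no estimator built from $N$ coefficients has a smaller error in the worst case.
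\end{abstract}

\maketitle

\section{Introduction}

Transport coefficients are among the simplest quantities that characterise a thermalising quantum system, yet they are hard to compute, because they depend on the dynamics at late times. The recursion method \cite{VM} approaches this problem through the Lanczos algorithm, which expresses a Green's function as a continued fraction with coefficients $b_n$. Only the first $N$ coefficients are accessible, and the rest are replaced by a solvable sequence. This is called stitching. The choice of sequence is guided by the operator growth hypothesis (OGH), according to which $b_n$ grows as $n$ in dimension $d>1$ and as $n/\log n$ in $d=1$ \cite{Parker}. At zero frequency the estimate reduces to a product of Lanczos coefficients, which has been used to compute diffusion constants \cite{Wang,PLK}.

Pinna, Lunt and von Keyserlingk \cite{PLK} developed an error theory for this method. They assumed the OGH, and they assumed that stitching converges at zero frequency. They then found that the rate is set by a staggered term $(-1)^ns_n$ in $b_n$. A non-rigorous calculation related $s_n$ to the differentiability of the Green's function, which gave a range of possible exponents for a $1/\mathrm{poly}(\log N)$ error. A link between logarithmic staggering and power-law correlations had also been suggested by continuum approximations of the Lanczos chain \cite{Bhatt,Nandy}; see Refs.~\cite{Yates,Dodelson} for related continuum treatments.

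Rigorous results are available under other hypotheses. Convergence is known when suitable combinations of the $b_n$ have bounded variation \cite{AG,Swid}. An averaged form of convergence holds whenever the Green's function has a finite nonzero limit at the origin \cite{Kasahara,ELS}. These theorems do not relate the error to the long-time tail. Riemann--Hilbert analysis gives the staggered term for the weight $e^{-\pi|x|}$ \cite{KM}, and it gives detailed asymptotics when the spectral function is a power of $|x|$ times a factor with global smoothness and analyticity properties \cite{LKMK}. A general hydrodynamic cusp, $\rho(x)\approx\rho(0)-c|x|^{\beta}$, is not of this form.

Here we ask which part of the Green--Kubo integral is captured by stitching at level $N$. We show that it is the part up to the time $\tau_N=\sum_{n\le N}1/b_n$. We first prove this for general Lanczos sequences, with no assumption on the spectrum away from zero frequency. We then specialise to the OGH and obtain the exponent and the constant of both the error and the staggering. Finally, we prove the smoothness criterion, establish a lower bound valid for every estimator, and check the theory against a known solution. The proofs are collected in the appendices.

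\section{Approximation of Green's functions}

Let $O$ be a normalised Hermitian operator and $\mathcal L$ the Liouvillian. The spectral measure $\mu$ of $O$ is an even probability measure, which we take to have infinite support and finite moments. We write $\rho$ for its density. The autocorrelation function and the Green's function are
\begin{equation}
C(t)=\int e^{\ii xt}\,\dd\mu(x),\qquad G(z)=\langle O,(z-\mathcal L)^{-1}O\rangle=\int\frac{\dd\mu(x)}{z-x}.
\end{equation}
The Lanczos coefficients $b_n>0$ generate the continued fraction
\begin{equation}
G^{(n-1)}(z)=\frac{1}{z-b_n^2G^{(n)}(z)},\qquad G^{(0)}=G,
\label{eq:cf}
\end{equation}
where $G^{(n)}$ is the Green's function of the chain with its first $n$ sites removed. It is convenient to work with the Laplace transform
\begin{equation}
g(\lambda)=-\ii G(-\ii\lambda)=\int_0^\infty C(t)e^{-\lambda t}\,\dd t,\qquad \Re\lambda>0 .
\end{equation}
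The quantity to be estimated is $D=g(0^+)=\pi\rho(0)$. When $O$ is the normalised current, $D$ is the diffusion constant up to a static factor, which we omit.

The stitching approximation $G_N$ is obtained by replacing $b_n$ with a solvable sequence $b_{n,s}$ for $n>N$. Constant stitching, $b_{n,s}=b_N$, gives $G_N(-\ii0^+)=\ii\Pi_N$, where \cite{PLK,Wang}
\begin{equation}
\Pi_N=\frac1{b_N}\prod_{k=1}^{\lfloor N/2\rfloor}\frac{b_{2k}^2}{b_{2k-1}^2}.
\end{equation}
Meixner--Pollaczek (MP) stitching uses $b_{n,s}=\alpha\sqrt{n(n-1+\eta)}$. The closed form in Ref.~\cite{PLK} and Stirling's formula give
\begin{equation}
G_N(-\ii0^+)=\ii\,\Pi_N\,(b_N/b_{N,s})^{(-1)^N}\,\bigl[1+O(1/N)\bigr].
\label{eq:MP}
\end{equation}
If $b_N/b_{N,s}-1$ decays as a power of $N$, the two methods therefore agree to all orders in $1/\log N$. We state our results for $\Pi_N$.

A slow wave travels along the Lanczos chain with velocity $2b_n$. Hence the time for a round trip from the origin to site $N$ is
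\begin{equation}
\tau_N=\sum_{n=1}^N\frac1{b_n}.
\end{equation}
Throughout, we assume that $b_*=\inf_{n\ge1}b_n>0$ and that $\tau_N\to\infty$. The second requirement is Carleman's condition, which ensures that the $b_n$ determine $\mu$. Both requirements hold under the OGH.

\section{Zero-frequency approximation}

\subsection{Hypothesis on the correlator}

In place of assuming that stitching converges, we assume that the Green--Kubo integral converges, in the following sense.

\begin{condition}\label{cond}
We can write $C=C_\lo+C_\hi$ with the following properties.
\begin{enumerate}
\item $C_\hi$ is the Fourier transform of a finite, even, signed measure $\mu_\hi$ that vanishes on some interval $(-x_0,x_0)$.
\item $|C_\lo(t)|\le\varphi(t)$ for $t\ge0$, where $\varphi$ is positive, nonincreasing and integrable, and $\varphi(t)/\varphi(2t)$ is bounded.
\item $D=\int_0^\infty C_\lo(t)\,\dd t>0$.
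\end{enumerate}
We write $\Phi(T)=\int_T^\infty\varphi(t)\,\dd t$.
\end{condition}

For a correlator with a hydrodynamic tail one simply takes $C_\hi=0$. We allow a nonzero $C_\hi$ so that the condition is local: away from the origin, $\mu$ may have gaps, atoms or any other singularity. The bound on $\varphi(t)/\varphi(2t)$ excludes no correlator. Any nonincreasing integrable envelope $\varphi$ can be replaced by $\int_0^12v\,\varphi(vt)\,\dd v$, which has all the required properties.

The Lanczos coefficients enter through one quantity, the change of the estimate over a bounded interval of the time $\tau$:
\begin{equation}
V(T)=\sup\left\{\Bigl|\log\frac{\Pi_m}{\Pi_n}\Bigr|\;:\;T\le\tau_n\le\tau_m\le\tau_n+\frac2{b_*}\right\}.
\end{equation}

\subsection{Leading term of the stitching error}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Suppose that Condition~\ref{cond} holds. Then $\Pi_N\to D$ if and only if $V(T)\to0$. In that case
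\begin{equation}
D-\Pi_N=\int_{\tau_N}^\infty C_\lo(t)\,\dd t+o\bigl(\Phi(\tau_N)\bigr)+O\bigl(V(\tau_N/2)\bigr).
\label{eq:main}
\end{equation}
The last term can be omitted if and only if $V(T)=o(\Phi(T))$.
\end{theorem}

Thus, up to the stated errors, $\Pi_N$ equals $\int_0^{\tau_N}C_\lo\,\dd t$. No growth law is imposed on the $b_n$, which may be bounded or unbounded. The zero-frequency bound of Ref.~\cite{PLK} contains the full sum $\sum_{n>N}|b_n-b_{n,s}|/b_n$, whereas $V$ involves only windows of bounded length in $\tau$. This is why $V$ is typically of lower order than the Green--Kubo tail.

We say that the correlator has a \emph{tail} $(A,\beta)$ if Condition~\ref{cond} holds and
\begin{equation}
C_\lo(t)\sim At^{-1-\beta},\qquad A\neq0,\quad\beta>0 .
\end{equation}
We can then take $\varphi(t)\propto(1+t)^{-1-\beta}$.

\begin{corollary}\label{cor:tail}
Suppose that the correlator has a tail $(A,\beta)$. Then
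\begin{equation}
D-\Pi_N\sim\frac A\beta\,\tau_N^{-\beta}
\label{eq:law}
\end{equation}
holds if and only if $V(T)=o(T^{-\beta})$. In all cases, $\limsup_N\tau_N^\beta|D-\Pi_N|>0$.
\end{corollary}

The first statement is Theorem~\ref{thm:main}. For the second, an error $o(\tau_N^{-\beta})$ would imply $V(T)=o(T^{-\beta})$, and hence Eq.~\eqref{eq:law}, which is a contradiction.

We briefly describe the proof, which is given in Appendix~\ref{app:main}. We continue $g$ a short distance into the half-plane $\Re\lambda<0$. The continuation is not analytic, and its $\bar\partial$ derivative records the late-time values of $C$. In that half-plane, each step down the continued fraction preserves the positivity of the real part and contracts the $\bar\partial$ derivative, whatever the $b_n$ are. The Cauchy--Pompeiu formula then expresses the error as an area integral, whose leading part is exactly the Green--Kubo tail.

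Non-analytic continuations of this kind are a standard tool \cite{Dynkin}, and they have been applied to orthogonal polynomials through Riemann--Hilbert problems \cite{MM}. We apply them directly to the continued fraction, and for this reason we need no global information about $\rho$. The role of $V$ is analogous to that of slow oscillation in the Tauberian theorems of Ingham and Karamata \cite{Korevaar}.

\section{Diffusion constant}

We now specialise to chaotic systems. By the OGH we mean that $b_n=f_n+\delta_n$, where
\begin{equation}
f_n\sim\begin{cases}\alpha n/\log n,& d=1,\\ \alpha n,& d>1,\end{cases}
\qquad \log\frac{f_{n+1}f_{n-1}}{f_n^2}=O(n^{-2}),\qquad\delta_n\to0 .
\label{eq:OGH}
\end{equation}
This includes the forms $\alpha n+\gamma+o(1)$ and $\alpha n/\log n+\gamma+o(1)$ used in Ref.~\cite{PLK}. Smooth subleading terms can be absorbed into $f_n$, and the remainder $\delta_n$ is arbitrary. In Appendix~\ref{app:stag} we show that, uniformly in $m>n$,
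\begin{equation}
\log\frac{\Pi_m}{\Pi_n}=2\sum_{k=n+1}^m\frac{(-1)^k\delta_k}{b_k}+O\Bigl(\frac{\log^2n}{n}\Bigr).
\label{eq:prod}
\end{equation}
Since $\tau_n$ grows only as a power of $\log n$ (see Table~\ref{tab}), it follows that for every $p$
\begin{equation}
V(T)=O\Bigl(\sup_{\tau_n\ge T}|\delta_n|\Bigr)+O(T^{-p}).
\label{eq:V}
\end{equation}

\subsection{Validity of the convergence assumption}

Assumption~1 of Ref.~\cite{PLK} states that MP stitching converges at zero frequency whenever $0<|G(-\ii0^+)|<\infty$ and $b_N/b_{N,s}\to1$. Equations~\eqref{eq:MP} and~\eqref{eq:V}, together with Theorem~\ref{thm:main}, give the following.

\begin{corollary}\label{cor:conv}
Under the OGH and Condition~\ref{cond}, constant stitching converges to $G(-\ii0^+)$ in every dimension. So does MP stitching, provided that $b_N/b_{N,s}\to1$.
\end{corollary}

Some hypothesis on the correlator is needed, because the assumption is false as originally stated.

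\begin{proposition}\label{prop:counter}
Let $t_n=\sum_{k\le n}1/k$ and $b_n=n+(-1)^n\cos(\sqrt{t_n})/(4\sqrt{t_n})$. Then $D=g(0^+)$ exists and $0<D<\infty$, but $\liminf\Pi_N=D/e$ and $\limsup\Pi_N=eD$.
\end{proposition}

\subsection{Convergence rate and staggering}

Reference~\cite{PLK} postulates staggered corrections to the OGH and asks why they should arise. The next theorem shows that a long-time tail forces them.

\begin{theorem}\label{thm:stag}
Suppose that the OGH holds and that the correlator has a tail $(A,\beta)$.
\begin{enumerate}
\item For any remainder, $\limsup_n\tau_n^{1+\beta}|\delta_n|\ge|A|/2D$. If $\delta_n=o(\tau_n^{-\beta})$, then the error law \eqref{eq:law} holds and
\begin{equation}
\sum_{n>N}\frac{(-1)^n\delta_n}{b_n}\sim\frac{A}{2D\beta}\,\tau_N^{-\beta}.
\label{eq:avg}
\end{equation}
\item If $\delta_n=(-1)^ns_n$ with $s_n$ eventually monotone, then the error law \eqref{eq:law} holds and
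\begin{equation}
s_n\sim\frac{C_\lo(\tau_n)}{2D}.
\label{eq:stag}
\end{equation}
\end{enumerate}
\end{theorem}

The second part assumes no rate of decay for $s_n$. It says that the staggering at site $n$ is the autocorrelation function at the round-trip time to that site, divided by $2D$. The resulting formulas are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{c@{\hskip 1cm}c@{\hskip 1cm}c}
\hline\hline
 & $d=1$ & $d>1$\\ \hline\\[-0.8em]
$\tau_N$ & $\dfrac{\log^2N}{2\alpha}$ & $\dfrac{\log N}{\alpha}$\\[1em]
$D-\Pi_N$ & $\dfrac A\beta\Bigl(\dfrac{2\alpha}{\log^2N}\Bigr)^{\beta}$ & $\dfrac A\beta\Bigl(\dfrac{\alpha}{\log N}\Bigr)^{\beta}$\\[1em]
$s_n$ & $\dfrac A{2D}\Bigl(\dfrac{2\alpha}{\log^2n}\Bigr)^{1+\beta}$ & $\dfrac A{2D}\Bigl(\dfrac{\alpha}{\log n}\Bigr)^{1+\beta}$\\[1em]
\hline\hline
\end{tabular}
\caption{Leading asymptotics for a tail $At^{-1-\beta}$, under the hypotheses of the second part of Theorem~\ref{thm:stag}.}
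\label{tab}
\end{table}

Two one-dimensional cases are discussed in Ref.~\cite{PLK}. For a tail $At^{-3/2}$, the prediction there is $s_n\propto(\log n)^{-a}$ with $2<a\le4$. We find
\begin{equation}
a=3,\qquad D-\Pi_N\sim\frac{2A\sqrt{2\alpha}}{\log N}.
\end{equation}
For a tail $At^{-4}$, the prediction is $6\le a<8$. We find a value just outside this range:
\begin{equation}
a=8,\qquad D-\Pi_N\sim\frac{8A\alpha^3}{3(\log N)^6}.
\end{equation}

\section{Smoothness at the origin, and the cost of estimating $D$}

\subsection{Criterion on the staggered terms}

Theorem~\ref{thm:stag} passes from the correlator to the coefficients. We now go in the opposite direction, without using Condition~\ref{cond}.

\begin{theorem}\label{thm:smooth}
Suppose that the OGH holds with $\delta_n=(-1)^ns_n$, where $s_n$ is eventually of one sign and $\sum_n|s_n|/b_n<\infty$. Then $g(0^+)=\lim\Pi_N$ is finite and nonzero. For each $k\ge1$, the derivative $\partial_y^kG(-\ii y)$ stays bounded as $y\to0^+$ if
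\begin{equation}
\sum_n\frac{|s_n|\,\tau_n^k}{b_n}<\infty,
\label{eq:crit}
\end{equation}
and otherwise its modulus tends to infinity.
\end{theorem}

For $s_n\propto(\log n)^{-a}$, the first divergent derivative therefore has order $k$ exactly when
\begin{equation}
2k<a\le2k+2\quad(d=1),\qquad\qquad k<a\le k+1\quad(d>1).
\end{equation}
This proves the criterion conjectured in Table~III of Ref.~\cite{PLK}, apart from the endpoints $a=6,8,\dots$ in $d=1$ and $a=3,4,\dots$ in $d>1$. At those points the first divergence occurs one order earlier than conjectured. This accounts for the discrepancy in the $t^{-4}$ case above.

\subsection{Complexity of estimating the diffusion constant}

When Eq.~\eqref{eq:law} holds, stitching reaches accuracy $\epsilon$ at a level $N$ given by
\begin{equation}
\log N\sim\sqrt{2\alpha}\,\Bigl(\frac{|A|}{\beta\epsilon}\Bigr)^{1/(2\beta)}\quad(d=1),\qquad\qquad
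\log N\sim\alpha\Bigl(\frac{|A|}{\beta\epsilon}\Bigr)^{1/\beta}\quad(d>1).
\end{equation}
It is natural to ask whether a different use of the same coefficients could do better. If only a bound on the tail is known, the answer is no, even for the constant. Let $\rho_0(x)=\frac12\operatorname{sech}(\pi x/2)$, for which $b_n=n$, $C(t)=\operatorname{sech}t$ and $D=\pi/2$.

\begin{proposition}\label{prop:lower}
Fix $A,\beta>0$. For each large $N$ there are even probability densities $\rho_\pm$ with $b_n=n$ for all $n\le N$, such that as $N\to\infty$
\begin{equation}
\sup_x\Bigl|\frac{\rho_\pm(x)}{\rho_0(x)}-1\Bigr|\to0,\qquad
\sup_{t>0}\,t^{1+\beta}|C_\pm(t)-\operatorname{sech}t|\le A+o(1),\qquad
D_\pm-\frac\pi2\sim\pm\frac A\beta\,\tau_N^{-\beta}.
\end{equation}
\end{proposition}

Any function of $b_1,\dots,b_N$ therefore has error at least $(1-o(1))(A/\beta)\tau_N^{-\beta}$ for one of these two densities. This matches Eq.~\eqref{eq:law}. The class here is defined by the exponential decay of $\rho$, and we make no claim about the coefficients of $\rho_\pm$ beyond level $N$. Logarithmic rates are classical in polynomial approximation with exponential weights \cite{FGR}; the point of the proposition is the matching constant.

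If instead the tail is known to be a power law with a given exponent, its leading effect can be removed. With $M=\lfloor\sqrt N\rfloor$, Eq.~\eqref{eq:law} implies
\begin{equation}
\frac{\tau_N^\beta\Pi_N-\tau_M^\beta\Pi_M}{\tau_N^\beta-\tau_M^\beta}=D+o(\tau_N^{-\beta}).
\end{equation}
This Richardson extrapolation needs neither $A$ nor any additional coefficients.

\section{Comparison with an exact result}

The density $\rho(x)=\frac\pi2e^{-\pi|x|}$ has $C(t)=\pi^2/(\pi^2+t^2)$, so that $A=\pi^2$, $\beta=1$ and $D=\pi^2/2$. With $\alpha=1/2$, the formula in Table~\ref{tab} gives $s_n\sim(2\log n)^{-2}$. The Riemann--Hilbert result of Kriecherbauer and McLaughlin \cite{KM}, in the form quoted in Ref.~\cite{PLK}, is
\begin{equation}
b_n=\frac n2+\frac{(-1)^n}{(2\log n)^2}+o\bigl((\log n)^{-2}\bigr).
\end{equation}
The exponent, the sign and the constant all agree. Here $\delta_n=o(\tau_n^{-1})$, so the first part of Theorem~\ref{thm:stag} applies and gives $D-\Pi_N\sim\pi^2/(2\log N)$.

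\section{Discussion}

We have identified the leading error of the stitching approximation at zero frequency as the part of the Green--Kubo integral beyond the time $\tau_N$. Under the OGH, this replaces a conditional range of exponents by a single exponent and an explicit constant. It also explains the staggered corrections to the OGH: they are the image of the long-time tail on the Lanczos chain.

Several questions remain open. Our results are statements about spectral measures, and we have not proved Condition~\ref{cond} or the OGH for any particular Hamiltonian. The results are also asymptotic. Since $\tau_N$ grows slowly, the accessible values of $N$ may correspond to times before the hydrodynamic tail sets in, and a version of Eq.~\eqref{eq:main} with explicit constants would be useful. Finally, we have excluded the cases $D=0$ and $D=\infty$, which describe anomalous transport. There the continuation used in our proof would have to be modified near the origin.

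\appendix

\section{Derivation of the error law}\label{app:main}

We choose the unit of time so that $b_*=1$, and we set $b_0=\Pi_0=1$ and $\tau_0=0$. We write $\lambda=\sigma+\ii\omega$ and $\bar\partial=\frac12(\partial_\sigma+\ii\partial_\omega)$. The letter $K$ denotes constants that do not depend on $N$, $T$ or $\lambda$, and that may change from line to line. A $2\times2$ matrix acts on a number as a M\"obius map, indicated by a dot.

\subsection{Transfer matrices}

For $\sigma>0$, let $r_n(\lambda)=-\ii b_nG^{(n)}(-\ii\lambda)$. This function is analytic and has positive real part. Equation~\eqref{eq:cf} and the definition of $\Pi_n$ give
\begin{equation}
b_nr_n=\frac{b_{n-1}}{r_{n-1}}-\lambda,\qquad r_0=g,\qquad\qquad\frac{\Pi_n}{\Pi_{n-1}}=\Bigl(\frac{b_n}{b_{n-1}}\Bigr)^{(-1)^n}.
\label{eq:r}
\end{equation}
Define $Z_n=\Pi_nr_n^{(-1)^n}$, so that $Z_0=g$. Then Eq.~\eqref{eq:r} becomes $Z_{n-1}=M_n\cdot Z_n$, where
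\begin{equation}
M_n=I+\lambda X_n,\qquad
X_n=\frac{\Pi_n}{b_n}\begin{pmatrix}0&1\\0&0\end{pmatrix}\ (n\text{ even}),\qquad
X_n=\frac1{b_n\Pi_n}\begin{pmatrix}0&0\\1&0\end{pmatrix}\ (n\text{ odd}).
\label{eq:M}
\end{equation}
Note that $\det M_n=1$, and that $M_n=I$ at $\lambda=0$. We need the following scaling limit, which is familiar from Refs.~\cite{Kasahara,ELS}.

\begin{lemma}\label{lem:scale}
Suppose that $\sum_{\tau_n\le T}X_n=TX/2+o(T)$. Then, at $\lambda=\zeta/\tau_N$, we have $M_1\cdots M_N\to e^{\zeta X/2}$ uniformly for bounded $\zeta\in\mathbb C$.
\end{lemma}

\begin{proof}
Divide $(0,\tau_N]$ into $J$ equal intervals, and group the factors according to the interval that contains $\tau_n$. In each group $\sum X_n=\tau_NX/2J+o(\tau_N)$. The entries of $X_n$ are nonnegative, so also $\sum\|X_n\|\le K\tau_N/J$ for large $N$. Hence the product over a group is $I+\zeta X/2J+O(J^{-2})+o(1)$. Multiply the $J$ groups, let $N\to\infty$, and then let $J\to\infty$.
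\end{proof}

\subsection{Continuation through the imaginary axis}

Since $\varphi(t)/\varphi(2t)$ is bounded, there is a $p$ such that $\varphi(t)\le K(T/t)^p\varphi(T)$ for $t\le T$. Consequently, for $T\ge1$ and fixed $c>0$,
\begin{equation}
T\varphi(T)\le K\Phi(T),\qquad\Phi(T/2)\le K\Phi(T),\qquad T^{-p}\le K\Phi(T),\qquad\int_0^\infty\varphi(t)e^{-cT/t}\,\dd t\le K\Phi(T).
\label{eq:doubling}
\end{equation}
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $|\omega|<x_0$, define
\begin{equation}
\tilde g(\lambda)=\int_0^\infty C_\lo(t)e^{-\lambda t}\chi(-\sigma t)\,\dd t+\int\frac{\dd\mu_\hi(x)}{\lambda-\ii x}.
\end{equation}
The second term is analytic, and it vanishes at $\lambda=0$ because $\mu_\hi$ is even. The first term is continuous by dominated convergence, since $|e^{-\lambda t}\chi(-\sigma t)|\le e^2$. Thus $\tilde g$ is continuous, it equals $g$ for $\sigma>0$, and $\tilde g(0)=D$. We fix a disc $\mathcal B$ centred at $0$, of radius less than $\min(1,x_0)$, on which $\Re\tilde g\ge D/2$.

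For $\sigma=-v<0$, the function $\tilde g$ is smooth and $\bar\partial\tilde g=u$, where
\begin{equation}
u(\lambda)=-\frac12\int_0^\infty t\,C_\lo(t)\,\chi'(vt)\,e^{-\lambda t}\,\dd t .
\label{eq:u}
\end{equation}
We use this formula to define $u$ on the whole left half-plane. The integrand is supported in $1/v\le t\le2/v$, so Plancherel's theorem gives $\int|u|^2\dd\omega\le Kv^{-3}\varphi(1/v)^2$. Moreover, $\int|\lambda|^{-2}\dd\omega=\pi/v$ and $\int_{|\omega|>Lv}|\lambda|^{-2}\dd\omega\le2/(Lv)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\int_{\mathbb R}\frac{|u|}{|\lambda|}\,\dd\omega\le K\frac{\varphi(1/v)}{v^2},\qquad
\int_{|\omega|>Lv}\frac{|u|}{|\lambda|}\,\dd\omega\le\frac K{\sqrt L}\,\frac{\varphi(1/v)}{v^2}.
\end{equation}
For $L\ge1$, let $\mathcal R$ be the rectangle $0<v\le L/T$, $|\omega|\le L^2/T$. We substitute $t=1/v$ and use Eq.~\eqref{eq:doubling}. In the region $v>L/T$ we also use $e^{-vT/2}\le e^{-L/4}e^{-vT/4}$. This gives, with $K$ independent of $L$,
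\begin{equation}
\iint_{\sigma<0}\frac{|u|\,e^{-vT/2}}{|\lambda|}\,\dd\sigma\,\dd\omega\le K\Phi(T),\qquad
\iint_{\{\sigma<0\}\setminus\mathcal R}\frac{|u|\,e^{-vT/2}}{|\lambda|}\,\dd\sigma\,\dd\omega\le\frac K{\sqrt L}\,\Phi(T).
\label{eq:area}
\end{equation}

The Green--Kubo tail appears through the identity
\begin{equation}
-\frac1\pi\iint_{\sigma<0}\frac{u(\lambda)\,e^{\lambda T}}{\lambda}\,\dd\sigma\,\dd\omega=\int_T^\infty C_\lo(t)\,\dd t .
\label{eq:identity}
\end{equation}
To prove it, write $e^{\lambda T}/\lambda=-\int_T^\infty e^{\lambda t}\dd t$. By Parseval's formula, the integral over $\omega$ equals $\pi\int_T^\infty tC_\lo(t)\chi'(vt)\,\dd t$. It remains to integrate over $v$, using $\int_0^\infty t\chi'(vt)\,\dd v=-1$.

We now extend $r_n$ and $Z_n$ to all of $\mathcal B$ by running the recurrence \eqref{eq:r} from $r_0=\tilde g$. For $\sigma\le0$, each step preserves the positivity of the real part. Hence every $r_n$ is continuous on $\mathcal B$ and satisfies $\Re r_n>0$ there. The next lemma is the key estimate, and it uses no regularity of the $b_n$.

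\begin{lemma}\label{lem:contract}
For $\lambda\in\mathcal B$ with $\sigma=-v<0$,
\begin{equation}
\frac{|\bar\partial r_N|}{\Re r_N}\le\frac{|u|}{\Re\tilde g}\prod_{n=1}^{N-1}\Bigl(1+\frac v{b_n}\Bigr)^{-1}\le K|u|\,e^{-v\tau_N/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_n=\Re r_n$. Equation~\eqref{eq:r} gives
\[
b_n|\bar\partial r_n|=\frac{b_{n-1}|\bar\partial r_{n-1}|}{|r_{n-1}|^2},\qquad b_na_n=\frac{b_{n-1}a_{n-1}}{|r_{n-1}|^2}+v .
\]
Hence step $n$ multiplies $|\bar\partial r|/\Re r$ by the factor
\[
\kappa_n=1-\frac v{b_na_n}=\Bigl(1+\frac{v|r_{n-1}|^2}{b_{n-1}a_{n-1}}\Bigr)^{-1}\in(0,1).
\]
We use the first form for $\kappa_n$ and the second for $\kappa_{n+1}$. Since $|r_n|\ge a_n$,
\[
\kappa_n\kappa_{n+1}\le\Bigl(1+\frac v{b_na_n}\Bigr)^{-1}\Bigl(1+\frac{va_n}{b_n}\Bigr)^{-1}\le\Bigl(1+\frac v{b_n}\Bigr)^{-2}.
\]
The first inequality of the lemma now follows from $(\kappa_1\cdots\kappa_N)^2\le\prod_{n=1}^{N-1}\kappa_n\kappa_{n+1}$. The second follows from $\log(1+x)\ge x/2$ for $0\le x\le1$.
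\end{proof}

\subsection{Mismatch between the exact and stitched tails}

For $\lambda\in\mathcal B$, let $\theta_n=\operatorname{arcsinh}(\lambda/2b_n)$. Constant stitching replaces $r_N$ by $e^{-\theta_N}$, so we measure the mismatch by
\begin{equation}
w_n=\frac{r_n-e^{-\theta_n}}{r_n+e^{\theta_n}}.
\end{equation}
Since $Z_N(0)=D$, its value at the origin is the stitching error:
\begin{equation}
w_N(0)=(-1)^N\,\frac{D-\Pi_N}{D+\Pi_N}.
\label{eq:w0}
\end{equation}

From $|\lambda|\le1\le b_n$ we get $|\theta_n|\le\pi/(6b_n)$, and hence $\Re e^{\theta_n}>1/2$. Taking the real part of $2\sinh\theta_n=\lambda/b_n$ shows that $\Re\theta_n$ has the sign of $\sigma$, and that $2|\Re\theta_n|\ge|\sigma|/2b_n$. Because $\Re r_n>0$, we have $|w_n|\le6$. Also, the derivative $\partial w_n/\partial r_n=2\cosh\theta_n/(r_n+e^{\theta_n})^2$ is bounded by $K/|r_n|$, and therefore by $K/\Re r_n$. Lemma~\ref{lem:contract} thus gives
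\begin{equation}
|\bar\partial w_N|\le K|u|\,e^{-v\tau_N/2}\quad(\sigma<0),\qquad\qquad\bar\partial w_N=0\quad(\sigma>0).
\label{eq:dbarw}
\end{equation}

\begin{lemma}\label{lem:block}
For $\lambda\in\mathcal B$ with $\sigma\ne0$, and for all large $N$,
\begin{equation}
|w_N(\lambda)|\le K\,\frac{V(\tau_N/2)}{|\sigma|}+Ke^{-|\sigma|\tau_N/8}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V(\tau_N/2)$. Since $|w_N|\le6$, we may assume that $V$ is smaller than any fixed constant. Consider a block of indices $n\le k\le m$ with $\tau_n\ge\tau_N/2$ and $1\le\tau_m-\tau_n\le2$. We claim that
\begin{equation}
w_m=(-1)^{m-n}e^{2\Theta}w_n+O(V),\qquad\Theta=\sum_{k=n+1}^m\theta_k .
\label{eq:block}
\end{equation}
Let $\pi_k=(\Pi_k/\Pi_n)^{(-1)^k}=1+O(V)$ and $\hat r_k=\pi_kr_k$. By Eq.~\eqref{eq:r}, $\pi_k\pi_{k-1}=b_k/b_{k-1}$. It follows that $\theta_k-\theta_{k-1}=O(V/b_k)$, and that
\[
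\hat r_k=Y(\lambda\pi_k/b_k)\cdot\hat r_{k-1},\qquad Y(a)=\begin{pmatrix}-a&1\\1&0\end{pmatrix}.
\]
Introduce the matrices
\[
U_k=\begin{pmatrix}1&-e^{-\theta_k}\\1&e^{\theta_k}\end{pmatrix},\qquad
\Lambda_k=\begin{pmatrix}-e^{\theta_k}&0\\0&e^{-\theta_k}\end{pmatrix}.
\]
Both $U_k$ and $U_k^{-1}$ are uniformly bounded, $w_k=U_k\cdot r_k$, and $U_kY(\lambda/b_k)=\Lambda_kU_k$. Therefore
\[
U_k\,Y(\lambda\pi_k/b_k)\,U_{k-1}^{-1}=\Lambda_k+O(V/b_k).
\]
Since $\|\Lambda_k\|\le e^{1/b_k}$ and $\sum1/b_k\le2$, the product of these matrices over the block is $\prod\Lambda_k+O(V)$. This product maps $w_n=U_n\cdot\hat r_n$ to $U_m\cdot\hat r_m$. As $|w_n|\le6$ and $V$ is small, $U_m\cdot\hat r_m$ is given by the right-hand side of Eq.~\eqref{eq:block}. Finally, $U_m\cdot\hat r_m=w_m+O(V)$, because $r\,\partial w/\partial r$ is bounded on the right half-plane. This proves the claim.

If $\sigma>0$, Eq.~\eqref{eq:block} gives $|w_n|\le e^{-\sigma/2}|w_m|+KV$. Since $1/b_k\le1$, the indices from $N$ onwards can be divided into consecutive blocks. Iterating over all of them gives $|w_N|\le KV/\sigma$.

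If $\sigma<0$, Eq.~\eqref{eq:block} gives $|w_m|\le e^{-|\sigma|/2}|w_n|+KV$. We now iterate over the blocks between $\tau_N/2$ and $\tau_N$. There are at least $\tau_N/4-1$ of them, and the stated bound follows.
\end{proof}

\subsection{Convergence}

Fix an integer $q>\max(p,2)$. Let $\psi$ be a smooth function with small compact support that equals $1$ near $0$, and define
\begin{equation}
W(\lambda)=\psi(\sigma)\sum_{j=0}^q\psi^{(j)}(\omega)\frac{(-\ii\sigma)^j}{j!}.
\end{equation}
Then $W$ is supported inside $\mathcal B$ and equals $1$ near the origin. Applying $\bar\partial$ makes the sum telescope, so $|\bar\partial W|\le K|\sigma|^q$.

The function $Ww_N$ is continuous, and it is smooth away from the imaginary axis. By Eqs.~\eqref{eq:area} and~\eqref{eq:dbarw}, $\bar\partial(Ww_N)/\lambda$ is integrable. We apply Stokes' theorem in the two half-planes with a small disc around $0$ removed. The contributions from the imaginary axis cancel by continuity, and shrinking the disc gives the Cauchy--Pompeiu formula
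\begin{equation}
w_N(0)=I_N-\frac1\pi\iint\frac{w_N\,\bar\partial W}{\lambda}\,\dd\sigma\,\dd\omega,\qquad
I_N=-\frac1\pi\iint_{\sigma<0}\frac{W\,\bar\partial w_N}{\lambda}\,\dd\sigma\,\dd\omega .
\end{equation}
We have $|\bar\partial W/\lambda|\le K|\sigma|^{q-1}$. By Lemma~\ref{lem:block}, the integral containing $\bar\partial W$ is therefore $O(V(\tau_N/2))+O(\tau_N^{-q})$. Using Eqs.~\eqref{eq:doubling} and~\eqref{eq:w0}, we obtain
\begin{equation}
\frac{D-\Pi_N}{D+\Pi_N}=(-1)^NI_N+o\bigl(\Phi(\tau_N)\bigr)+O\bigl(V(\tau_N/2)\bigr).
\label{eq:almost}
\end{equation}
Equations~\eqref{eq:area} and~\eqref{eq:dbarw} give $I_N=O(\Phi(\tau_N))$. Hence $V(T)\to0$ implies $\Pi_N\to D$. The converse is immediate from the definition of $V$.

\subsection{The leading term}

Suppose now that $\Pi_N\to D$. Then $b_n/b_{n-1}\to1$ by Eq.~\eqref{eq:r}, so the even and odd indices each contribute half of $\tau_N$ asymptotically. Lemma~\ref{lem:scale} therefore applies with
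\[
X=\begin{pmatrix}0&D\\1/D&0\end{pmatrix},\qquad X\begin{pmatrix}D\\1\end{pmatrix}=\begin{pmatrix}D\\1\end{pmatrix}.
\]
Fix $L$, and take $T=\tau_N$ in the definition of $\mathcal R$. On this rectangle $\lambda\tau_N$ is bounded and $\tilde g\to D$. Hence, uniformly on $\mathcal R$,
\begin{equation}
(M_1\cdots M_N)^{-1}\begin{pmatrix}\tilde g\\1\end{pmatrix}=e^{-\lambda\tau_N/2}\begin{pmatrix}D\\1\end{pmatrix}+o(1).
\label{eq:vec}
\end{equation}
The ratio of the two components is $Z_N$, so $Z_N\to D$ and $r_N\to1$. The matrix in Eq.~\eqref{eq:vec} is analytic in $\lambda$ and has determinant one. Therefore $\bar\partial Z_N$ equals $u$ divided by the square of the second component, that is, $\bar\partial Z_N=(e^{\lambda\tau_N}+o(1))u$.

We also have $r_N=(Z_N/\Pi_N)^{(-1)^N}$ and $\partial w_N/\partial r_N\to1/2$. It follows that, uniformly on $\mathcal R$,
\begin{equation}
(-1)^N\,\bar\partial w_N=\frac{e^{\lambda\tau_N}+o(1)}{2D}\,u .
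\end{equation}
For large $N$ we have $W=1$ on $\mathcal R$. We now compare $(-1)^NI_N$ with Eq.~\eqref{eq:identity} divided by $2D$. Inside $\mathcal R$, the difference is $o(\Phi(\tau_N))$ by the first bound in Eq.~\eqref{eq:area}. Outside $\mathcal R$, each of the two integrals is at most $KL^{-1/2}\Phi(\tau_N)$ by the second bound. Letting $N\to\infty$ and then $L\to\infty$, we find
\begin{equation}
(-1)^NI_N=\frac1{2D}\int_{\tau_N}^\infty C_\lo(t)\,\dd t+o\bigl(\Phi(\tau_N)\bigr).
\end{equation}
We insert this into Eq.~\eqref{eq:almost} and multiply by $D+\Pi_N=2D+o(1)$. This proves Eq.~\eqref{eq:main}.

It remains to prove the last statement of Theorem~\ref{thm:main}. If $V(T)=o(\Phi(T))$, then the last term in Eq.~\eqref{eq:main} is $o(\Phi(\tau_N))$ by Eq.~\eqref{eq:doubling}. Conversely, suppose that this term can be omitted. For $T\le\tau_n\le\tau_m\le\tau_n+2$ we then have $|\Pi_m-\Pi_n|\le2\varphi(T)+o(\Phi(T))$. Since $\varphi(T)\le K\Phi(T)/T$, this gives $V(T)=o(\Phi(T))$. \hfill$\square$

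\section{Staggered terms}\label{app:stag}

\subsection{Asymptotics of the product}

We prove Eq.~\eqref{eq:prod}. Let $\gamma_k=\log(f_k/f_{k-1})$. By Eq.~\eqref{eq:OGH}, $\gamma_{k+1}-\gamma_k=O(k^{-2})$, so $\gamma_k$ converges. The limit is zero because $\log f_k=O(\log k)$, and hence $\gamma_k=O(1/k)$.

Let $\ell_k=\log(b_k/f_k)=\delta_k/b_k+O(b_k^{-2})$. By Eq.~\eqref{eq:r},
\begin{equation}
\log\frac{\Pi_m}{\Pi_n}=\sum_{k=n+1}^m(-1)^k\gamma_k+2\sum_{k=n+1}^m(-1)^k\ell_k+(-1)^n\ell_n-(-1)^m\ell_m .
\end{equation}
Pairing consecutive terms shows that the first sum is $O(1/n)$. The boundary terms are $O(\log n/n)$, and $\sum_{k>n}b_k^{-2}=O(\log^2n/n)$. This gives Eq.~\eqref{eq:prod}.

\subsection{Proof of Proposition~\ref{prop:counter}}

We compare the sum in Eq.~\eqref{eq:prod} with an integral over $t_k$; the errors are $O(k^{-2})$ and are summable. This shows that $\Pi_n=P\,e^{\sin\sqrt{t_n}}(1+o(1))$ for some constant $P>0$. Hence $\liminf\Pi_n=P/e$ and $\limsup\Pi_n=eP$, and it remains to show that $g(0^+)=P$.

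The averages $T^{-1}\int_0^Te^{\pm\sin\sqrt t}\dd t$ both tend to $c=(2\pi)^{-1}\int_0^{2\pi}e^{\sin x}\dd x$, and $\tau_n=t_n+O(1)$. So Lemma~\ref{lem:scale} applies with
\[
X=c\begin{pmatrix}0&P\\1/P&0\end{pmatrix}.
\]
Fix $\zeta>0$. As $y\to0^+$, choose $N$ so that $y\tau_N\to\zeta$. Since $Z_N(y)>0$, the number $g(y)=M_1\cdots M_N\cdot Z_N$ lies between the images of $0$ and $\infty$. These tend to $P\tanh(c\zeta/2)$ and $P\coth(c\zeta/2)$. Letting $\zeta\to\infty$ gives $g(0^+)=P$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:stag}}

By Corollary~\ref{cor:conv}, $\Pi_N\to D$. Letting $m\to\infty$ in Eq.~\eqref{eq:prod} gives, for every $p$,
\begin{equation}
\log\frac D{\Pi_N}=2\sum_{n>N}\frac{(-1)^n\delta_n}{b_n}+O(\tau_N^{-p}).
\label{eq:tailsum}
\end{equation}
Here the series converges by the Cauchy criterion, again by Eq.~\eqref{eq:prod}.

If $\delta_n=o(\tau_n^{-\beta})$, then $V(T)=o(T^{-\beta})$ by Eq.~\eqref{eq:V}. Corollary~\ref{cor:tail} gives Eq.~\eqref{eq:law}, and Eq.~\eqref{eq:tailsum} then gives Eq.~\eqref{eq:avg}. Next, suppose that $|\delta_n|\le c\,\tau_n^{-1-\beta}$ for large $n$. Then Eq.~\eqref{eq:avg} holds, and its left-hand side is at most $c\int_{\tau_N}^\infty t^{-1-\beta}\dd t$ in modulus. Hence $c\ge|A|/2D$. This proves the first part.

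In the second part, $s_n$ is eventually of one sign and $|s_n|$ is eventually nonincreasing. Define
\[
S(t)=|s_n|\quad\text{for }\tau_{n-1}<t\le\tau_n,\qquad F(T)=\int_T^\infty S(t)\,\dd t .
\]
Then $F(\tau_N)=\sum_{n>N}|s_n|/b_n$, which is finite by Eq.~\eqref{eq:tailsum}. For large $T$, monotonicity gives $S(T)\le2F(T/2)/T$. Combining Eqs.~\eqref{eq:main}, \eqref{eq:V} and~\eqref{eq:tailsum}, we find $F(\tau_N)\le K[\tau_N^{-\beta}+S(\tau_N/2)]$. Therefore, for large $T$,
\begin{equation}
F(T)\le KT^{-\beta}+\frac KT\,F(T/5).
\end{equation}
Starting from $F=O(1)$ and applying this inequality $\lceil\beta\rceil$ times, we obtain $F(T)=O(T^{-\beta})$.

It follows that $s_n=O(\tau_n^{-1-\beta})$, so the first part applies. It gives Eq.~\eqref{eq:law}, and it shows that $s_n$ has the sign of $A$ and that $F(T)\sim|A|T^{-\beta}/(2D\beta)$. Since $S$ is eventually monotone, this asymptotic relation may be differentiated, by the monotone density theorem \cite[Sec.~1.7]{BGT}. The result is $S(T)\sim|A|T^{-1-\beta}/2D$, which is Eq.~\eqref{eq:stag}. \hfill$\square$

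\section{Smoothness of the Green's function}

We prove Theorem~\ref{thm:smooth}. In this appendix $n$ is always even, and $|\lambda|\le1$. By Eq.~\eqref{eq:prod}, $\Pi_m$ converges to a finite positive limit. The OGH gives $b_{m+1}/b_m=1+O(1/b_m)$, and so $\Pi_{m+1}/\Pi_m=1+O(1/b_m)$. From $\Pi_{n+2}/\Pi_n=b_nb_{n+2}/b_{n+1}^2$ we obtain
\begin{equation}
\Delta_n\equiv\Pi_{n+2}-\Pi_n=\Pi_n\Bigl(\frac{s_n}{b_n}+\frac{2s_{n+1}}{b_{n+1}}+\frac{s_{n+2}}{b_{n+2}}\Bigr)+O(b_n^{-2}).
\label{eq:Delta}
\end{equation}
Note that $\sum_n\tau_n^kb_n^{-2}<\infty$ for every $k$.

\subsection{A telescoping series}

Define polynomials $P_n$ and $Q_n$ by
\[
\begin{pmatrix}P_n\\Q_n\end{pmatrix}=M_1\cdots M_n\begin{pmatrix}\Pi_n\\1\end{pmatrix},
\]
so that $P_n(0)=\Pi_n$ and $Q_n(0)=1$. For $\lambda=y>0$, both $P_n/Q_n$ and $g$ lie between the images of $0$ and $\infty$ under $M_1\cdots M_n$. This matrix has determinant one, so the distance between the two images is the inverse of the product of its lower entries. One of these entries is at least $1$, and the other is at least $y\sum_{j\le n,\ j\text{ odd}}1/(b_j\Pi_j)$, which diverges. Hence $P_n/Q_n\to g(y)$, and for any even $n_0$
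\begin{equation}
g(y)=\frac{P_{n_0}}{Q_{n_0}}+\sum_{n\ge n_0}\frac{d_n}{Q_nQ_{n+2}},\qquad d_n=P_{n+2}Q_n-P_nQ_{n+2}.
\label{eq:tele}
\end{equation}
Using $\det M_j=1$ once more,
\begin{equation}
d_n(\lambda)=(1,\,-\Pi_n)\,M_{n+1}M_{n+2}\begin{pmatrix}\Pi_{n+2}\\1\end{pmatrix}=\Delta_n+O(b_n^{-2}),
\end{equation}
because the two terms linear in $\lambda$ cancel to leading order. Since $Q_n(y)\ge1$, dominated convergence in Eq.~\eqref{eq:tele} gives $g(0^+)=\lim\Pi_n$.

\subsection{The denominators}

We claim that for every $\epsilon>0$ there are $n_1$ and $y_1>0$ such that
\begin{equation}
\bigl|Q_n(\lambda)e^{-\lambda\tau_n/2}-1\bigr|\le\epsilon\qquad\text{for }n\ge n_1,\quad|\lambda|\le y_1,\quad\sigma\ge-2/\tau_n .
\label{eq:Q}
\end{equation}
Let $R_n=\operatorname{diag}(\Pi_n,1)$, let $h_n=(\tau_{n+2}-\tau_n)/2$, and let $\sigma^x$ be the Pauli matrix. Equation~\eqref{eq:M} gives
\[
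e^{-\lambda h_n}R_n^{-1}M_{n+1}M_{n+2}R_{n+2}=e^{\lambda h_n(\sigma^x-I)}+O\bigl(|\Delta_n|+b_n^{-2}\bigr).
\]
The leading matrix fixes the vector $(1,1)^T$ and has norm $\max(1,e^{-2\sigma h_n})$. For $\sigma\ge-2/\tau_n$, the product of these norms up to level $n$ is at most $e^2$. Multiplying the factors from $n_1$ to $n$ therefore yields
\[
e^{-\lambda(\tau_n-\tau_{n_1})/2}R_{n_1}^{-1}M_{n_1+1}\cdots M_n\begin{pmatrix}\Pi_n\\1\end{pmatrix}=\begin{pmatrix}1\\1\end{pmatrix}+O\Bigl(\sum_{j\ge n_1}\bigl(|\Delta_j|+b_j^{-2}\bigr)\Bigr).
\]
We first choose $n_1$ so that the error is small. We then choose $y_1$ so that $e^{-\lambda\tau_{n_1}/2}M_1\cdots M_{n_1}$ is close to the identity. This proves Eq.~\eqref{eq:Q}.

\subsection{Criterion}

Take $n_0\ge n_1$ large and $0<y\le y_1/2$. For $n\ge n_0$, Eq.~\eqref{eq:Q} applies to both $Q_n$ and $Q_{n+2}$ on the disc $|\lambda-y|\le1/\tau_n$. On this disc,
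\[
\frac{d_n}{Q_nQ_{n+2}}=e^{-\lambda\tau_n}\bigl[\Delta_n(1+O(\epsilon))+O(b_n^{-2})\bigr].
\]
Cauchy's estimate for the $k$-th derivative then gives
\begin{equation}
\partial_y^k\,\frac{d_n}{Q_nQ_{n+2}}=(-\tau_n)^ke^{-y\tau_n}\bigl[\Delta_n(1+O(\epsilon))+O(b_n^{-2})\bigr],
\end{equation}
where the constant in $O(\epsilon)$ depends only on $k$. These bounds are summable, so Eq.~\eqref{eq:tele} can be differentiated term by term. Its first term is regular at $y=0$.

We now choose $\epsilon$ so that $|O(\epsilon)|\le1/2$, and we insert Eq.~\eqref{eq:Delta}. The terms containing $s_m$ all have the same sign. Hence, up to a bounded function of $y$, the quantity $|\partial_y^kg(y)|$ is bounded above and below by positive multiples of
\[
\sum_m\frac{|s_m|\,\tau_m^k}{b_m}\,e^{-y\tau_m}.
\]
As $y\to0^+$, this sum increases to the series in Eq.~\eqref{eq:crit}. \hfill$\square$

\section{Lower bound for arbitrary estimators}

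We prove Proposition~\ref{prop:lower}. Let $T=\log N$, so that $T\sim\tau_N$, and define
\begin{equation}
H(t)=\frac A{\sqrt\pi}\int_{|t'|>T}\frac{e^{-(t-t')^2}}{|t'|^{1+\beta}}\,\dd t',\qquad E(t)=\tanh^{2N+2}(t/2)\,H(t).
\end{equation}
The function $E$ is even, and it is analytic for $|\Im t|<\pi$. In the strip $|\Im t|\le\pi/2$ we have $|\tanh(t/2)|\le1$ and $|H(t)|\le e^{\pi^2/4}H(\Re t)$. Also $\int_{\mathbb R}H=2AT^{-\beta}/\beta$. Shifting the contour to the edge of the strip shows that the real, even function $\hat E(x)=(2\pi)^{-1}\int E(t)e^{-\ii xt}\dd t$ satisfies
\[
|\hat E(x)|\le KT^{-\beta}e^{-\pi|x|/2}.
\]

Set $\rho_\pm=\rho_0\pm\hat E$. Then $\rho_\pm/\rho_0\to1$ uniformly, so $\rho_\pm>0$ for large $N$. Since $E$ vanishes to order $2N+2$ at $t=0$, the densities $\rho_\pm$ and $\rho_0$ have the same moments up to order $2N+1$. They are therefore normalised, and they have the same first $N$ Lanczos coefficients. Their correlators are $C_\pm=\operatorname{sech}t\pm E$.

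For real $t$ we have $0\le E\le H$. If $0<t\le T$, then $H(t)\le AT^{-1-\beta}\le At^{-1-\beta}$. If $t>T$, splitting the integral at $|t-t'|=\sqrt t$ gives $H(t)\le(A+o(1))t^{-1-\beta}$. This proves the bound on $C_\pm$.

Finally, uniformly for $t\ge T+\sqrt T$, we have $\tanh^{2N+2}(t/2)\to1$. Restricting the integral to $|t-t'|\le\sqrt T$ shows that $H(t)\ge(A-o(1))t^{-1-\beta}$ in the same range. Together with $\int_0^\infty H=AT^{-\beta}/\beta$, this gives $\int_0^\infty E\sim AT^{-\beta}/\beta$. Since $D_\pm=\pi/2\pm\int_0^\infty E$, the proof is complete. \hfill$\square$

\end{document}
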